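\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\z}{\mathbf z}
\newcommand{\n}{\mathbf n}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\title{Rough Volterra Equations with Unbounded\\ and Critically Regular Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
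We consider Volterra equations with a kernel singularity of order $\gamma$, driven by a Volterra rough path above an $\alpha$-H\"older signal, for all $0<\gamma<\alpha<1$. Bruned and Katsetsiadis solved them for bounded coefficients with $\lfloor 1/(\alpha-\gamma)\rfloor+1$ bounded derivatives. We replace boundedness and smoothness by two integral conditions of Osgood type, one for global existence and one for uniqueness, and construct a counterexample whenever either integral converges. With $p=(1-\gamma)/(\alpha-\gamma)$, the bounds $|D^jf(y)|\lesssim(1+|y|)^{a-jb}$, $b\le1$, prevent explosion exactly when $pa-(p-1)b\le1$, and the regularity $B^p_{\infty,r}$ gives uniqueness exactly when $r\le1/\gamma$. In particular uniqueness fails in the critical H\"older class, in contrast with rough differential equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Volterra equations describe systems that remember their input, and those with a singular kernel and an irregular input are central to the modelling of rough volatility. We study
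\begin{equation}\label{eq}
y_t=y_0+\sum_{i=1}^d\int_0^t k(t,r)f_i(y_r)\,dq^i_r,\qquad y_0\in\R^e,\quad t\in[0,T],
\end{equation}
where $q$ is $\alpha$-H\"older and $k(t,r)$ behaves like $(t-r)^{-\gamma}$. A drift is included by letting one component of $q$ be time. Throughout,
\[
0<\gamma<\alpha<1,\qquad \rho=\alpha-\gamma,\qquad p=\frac{1-\gamma}{\rho}>1,\qquad N=\lfloor p\rfloor .
\]

For $k\equiv1$, equation \eqref{eq} belongs to the theory of rough paths of Lyons \cite{Lyons} and to its branched version, due to Gubinelli \cite{Gub}. Davie \cite{Davie} treated it for $p<3$ by Euler schemes. He proved uniqueness for $f$ in the critical class $C^p$ (see \cite{FV} for larger $p$), showed that existence can fail in $C^{p-1}$, and found a sharp criterion for non-explosion. Unbounded coefficients were studied further in \cite{BC,LY}, and recently by Ying \cite{Ying} for branched rough paths.

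Pathwise theories for Volterra equations were developed by Deya and Tindel \cite{DT}, by Pr\"omel and Trabs \cite{PT} using paracontrolled calculus, and in \cite{BFGMS} using regularity structures. Harang and Tindel \cite{HT} introduced Volterra rough paths and their convolution product, and solved \eqref{eq} for $\rho>1/3$. With Wang they reached $\rho>1/4$ \cite{HTW} and constructed Gaussian examples \cite{HTW3}. Bruned and Katsetsiadis \cite{BK} covered every $\rho>0$: their main theorem gives a unique global solution when $f\in C_b^{\lfloor1/\rho\rfloor+1}$.

In this work we determine how far the two hypotheses on $f$ in that theorem, boundedness and smoothness, can be relaxed. The model for the answer is the classical equation $w_t=\int_0^t(t-r)^{-\gamma}b(w_r)\,dr$ with increasing $b$. There, uniqueness and non-explosion are governed by the divergence of
\begin{equation}\label{osgood}
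\int\Big(\frac{u}{b(u)}\Big)^{\frac1{1-\gamma}}\frac{du}{u}
\end{equation}
at zero and at infinity respectively, by work of Gripenberg, Bushell, Okrasi\'nski and Mydlarczyk \cite{Gri,BO,Myd}. We identify the functions that play the part of $b$ in the rough equation. Let $\CB$ be the Besov space $B^{p-1}_{\infty,1}$. Local solutions exist as soon as $f$ is locally in $\CB$, and the following hold.
\begin{itemize}
\item Let $L$ be any positive $1$-Lipschitz function, and let $A(x)$ be the local $\CB$-norm of $f(x+L(x)\,\cdot)$. Solutions are global if \eqref{osgood} diverges at infinity for $b(R)=\sup_{|x|\le R}A(x)^pL(x)^{1-p}$. This covers linear equations for every $\rho>0$.
\item Solutions are unique if \eqref{osgood} diverges at zero for $b=\omega_f$, a modulus of continuity of $f$ measured in $\CB$; see \eqref{modulus}.
\end{itemize}
Both criteria are exact for the kernel $(t-r)^{-\gamma}$, for all $\alpha$ and $\gamma$. It follows that $B^p_{\infty,r}$ is a uniqueness class if and only if $r\le1/\gamma$, so that Davie's critical theorem does not survive a singular kernel. It also follows that for $p>2$, coefficients with bounded derivatives and $|f(y)|\lesssim(1+|y|)^a$ always give global solutions if and only if $a\le1/(p-1)$. Exactness refers to the class of all Volterra rough paths; a particular random lift may behave better.

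Our proofs follow Davie in using Euler schemes, and follow \cite{HT} in working with the whole curve $\tau\mapsto y_0+\int_0^tk(\tau,r)f(y_r)\,dq_r$. To reach critical regularity we smooth $f$ at a scale tied to each time step. To treat unbounded $f$ we adapt the steps to the position of the solution. The equation cannot be restarted, so we must show that the memory left by all earlier steps, of very different sizes, is controlled at the scale of the current one.

The paper is organised as follows. Section~\ref{sec2} recalls the convolution product and proves the scale-invariant bounds that we need (Theorem~\ref{conv}). Section~\ref{sec3} contains the a priori estimates and our main result, Theorem~\ref{main}. Section~\ref{sec4} contains the counterexamples (Theorem~\ref{sharp}).

\section{The convolution product}\label{sec2}

In this section and the next, constants depend on $\alpha,\gamma,d,e$ and on the parameters indicated, but not on $T$. We often use that $\rho(p-1)=1-\alpha$.

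Let $I=[s,t]\subset[0,T]$. For an absolutely continuous function $\tau\mapsto Z^\tau$ on $[t,T]$, let $\|Z\|_I$ be the least $C$ such that
\[
|Z^\tau|\le C|I|^\alpha(\tau-s)^{-\gamma},\qquad
|\partial_\tau Z^\tau|\le C|I|^\alpha(\tau-s)^{-\alpha}(\tau-t)^{\rho-1}\quad\text{a.e.}
\]
For an absolutely continuous function $\phi$ on $I$, let
\[
[\phi]_I=\operatorname*{ess\,sup}_{r\in I}\,(r-s)^{1-\rho}|\phi'(r)|,\qquad
|\phi|_I=\sup_I|\phi|+|I|^\rho[\phi]_I .
\]
All three quantities are lower semicontinuous under uniform convergence. The last two decrease when $I$ is replaced by a subinterval, and $|\cdot|_I$ is submultiplicative. The definitions give
\begin{gather}
\|Z\|_I\le\Big(\frac{|J|}{t-u}\Big)^\alpha\|Z\|_J\le\|Z\|_J\qquad\text{for }J=[u,v]\subset I,\label{mono}\\
\sup_{[t,T]}|Z|\le|I|^\rho\|Z\|_I,\qquad [Z]_{[t,T]}\le\|Z\|_I .\label{pass}
\end{gather}
The next lemma says that increments with $\|Z\|_J\le c|J|^{1-\alpha}$ accumulate like those of a drift of size $c$.

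\begin{lemma}\label{sum}
\textup{(i)} Suppose that $\|Z_J\|_J\le c_J|J|^{1-\alpha}$ for finitely many $J\subset I$, and that $\sum_Jc_J\mathbf 1_J\le c$ a.e. Then $\|\sum_JZ_J\|_I\le c|I|^{1-\alpha}/(1-\alpha)$.

\textup{(ii)} Let $J_j=[t_j,t_{j+1}]$, $0\le j\le i$, and suppose that the lengths of neighbouring intervals have ratio in $[1/\kappa,\kappa]$. If $\|Z_j\|_{J_j}\le c|J_j|^{1-\alpha}$ for $j<i$, then $[\sum_{j<i}Z_j]_{J_i\cap[0,T]}\le C_\kappa\, c|J_i|^{1-\alpha}$.
\end{lemma}

\begin{proof}
By \eqref{mono}, $\|Z_J\|_I\le c_J\int_J(t-r)^{-\alpha}dr$, which gives (i). In (ii), the term $j=i-1$ is covered by \eqref{pass}. For $j\le i-2$ and $\tau\in J_i$ we have $\tau-t_j\le(1+\kappa)(\tau-t_{j+1})$, and so $|\partial_\tau Z_j^\tau|\le(1+\kappa)c\int_{J_j}(\tau-r)^{-1-\gamma}dr$. These bounds add up to at most $(1+\kappa)c\gamma^{-1}|J_{i-1}|^{-\gamma}$. It remains to multiply by $(\tau-t_i)^{1-\rho}\le|J_i|^{1-\rho}$.
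\end{proof}

Our trees are rooted and non-empty, with vertices labelled by $\{1,\dots,d\}$, and $|h|$ is the number of vertices of $h$. A \emph{trunk} of $h$ is a subtree $h'$ containing the root. The components of $h\setminus h'$ are the \emph{branches}, and $b\to\nu$ means that the branch $b$ is attached to the vertex $\nu\in h'$.

Suppose we are given functions $\z^h_I:[t,T]\to\R$, for $I=[s,t]$, which vanish when $s=t$. For a family $\phi=(\phi_\nu)_{\nu\in h}$ of real functions on $I$ we define, recursively in $|h|$,
\begin{align}
C^h_{sut}(\phi)&=\sum_{\text{trunks }h'\ne h}\z^{h'}_{[u,t]}\star\Big(\phi_\nu\prod_{b\to\nu}\z^b_{[s,u]}\star\phi\Big)_{\nu\in h'},\qquad s\le u\le t,\label{cross}\\
\z^h_I\star\phi&=\lim_{|\CP|\to0}\sum_{[u,v]\in\CP}\Big(\z^h_{[u,v]}\prod_{\nu\in h}\phi_\nu(u)+C^h_{suv}(\phi)\Big).\label{star}
\end{align}
Here $\CP$ is a partition of $I$. In \eqref{cross}, $\z^b_{[s,u]}\star\phi$ is formed with the functions attached to the vertices of $b$, and is read as a function of $\tau\in[u,t]$.

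\begin{definition}\label{vrp}
The family $\z=(\z^h)_{|h|\le N}$ is a \emph{Volterra rough path} of size at most $M$ if
\[
\|\z^h_I\|_I\le M^{|h|}|I|^{(|h|-1)\rho},\qquad
\z^h_{[s,t]}=\z^h_{[s,u]}+\z^h_{[u,t]}+C^h_{sut}(1).
\]
It lies \emph{above} $(k,q)$ if the single vertex labelled $i$ is sent to $\int_Ik(\cdot,r)\,dq^i_r$.
\end{definition}

This definition is read level by level. The term $C^h$ involves only smaller trees, for which the next theorem shows that \eqref{star} converges.

\begin{remark}
A Volterra rough path in the sense of \cite{BK} is one in our sense. Our trees are their planted trees with the unlabelled root removed, other trees being evaluated multiplicatively. Our bound is their condition $\z^h\in\mathcal V^{(|h|\rho+\gamma,\gamma)}$ for $\eta=1$ and $\zeta\uparrow\rho$. Formula \eqref{star} is their convolution product, restricted to tensor products. The proof below follows their construction and keeps track of the scaling.
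\end{remark}

\begin{theorem}\label{conv}
Suppose that the conditions of Definition~\ref{vrp} hold up to level $n$. Let $|h|=n$ and $|\phi_\nu|_I<\infty$ for all $\nu$. Then \eqref{star} converges uniformly in $\tau$, the limit is multilinear in $\phi$, and
\begin{gather}
\|\z^h_I\star\phi\|_I\lesssim M^n|I|^{(n-1)\rho}\prod_\nu|\phi_\nu|_I,\label{starbound}\\
\z^h_{[s,t]}\star\phi=\z^h_{[s,u]}\star\phi+\z^h_{[u,t]}\star\phi+C^h_{sut}(\phi).\label{chen}
\end{gather}
If the $\phi_\nu$ converge uniformly with bounded norms, then $\z^h_I\star\phi$ converges uniformly to the corresponding limit.
\end{theorem}

\begin{proof}
We use induction on $n$, and may assume that $M=1$ and $|\phi_\nu|_I\le1$.

\step{1} By the induction hypothesis and \eqref{pass}, $C^h$ is multilinear and
\begin{equation}\label{crossbound}
\|C^h_{sut}(\phi)\|_{[u,t]}\lesssim(t-s)^{(n-1)\rho}\prod_\nu|\phi_\nu|_{[s,t]} .
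\end{equation}
For $s\le u\le v\le t$ we also have
\begin{equation}\label{cocycle}
C^h_{sut}+C^h_{uvt}=C^h_{suv}+C^h_{svt}.
\end{equation}
To see this, assign to each vertex one of $[s,u]$, $[u,v]$, $[v,t]$, so that no child is later than its parent. Evaluate each maximal subtree with a single interval by $\star$ on that interval, multiplying $\phi_\nu$ by the values of the earlier subtrees attached to $\nu$. Now apply \eqref{chen} at $v$ to the trunks in $C^h_{sut}$, and at $u$ to the branches in $C^h_{svt}$. Both sides of \eqref{cocycle} become the sum over all non-constant assignments.

\step{2} Let $\Xi_{[u,v]}$ be the summand in \eqref{star} and let $\Phi=\prod_\nu\phi_\nu$. For $m\in J=[u,v]$, \eqref{cocycle} gives
\[
\Xi_{J}-\Xi_{[u,m]}-\Xi_{[m,v]}=(\Phi(u)-\Phi(m))\,\z^h_{[m,v]}+C^h_{umv}(\phi(u))-C^h_{umv}(\phi).
\]
We have $|\phi_\nu-\phi_\nu(u)|_J\lesssim\varpi(J):=|I|^{-\rho}((v-s)^\rho-(u-s)^\rho)$. By \eqref{crossbound}, the right side therefore has norm $\|\cdot\|_J\lesssim|J|^{(n-1)\rho}\varpi(J)$, and supremum $\lesssim|J|^{n\rho}\varpi(J)$. Since $\varpi$ is additive and continuous, the classical sewing lemma \cite{FV} applies with exponent $1+n\rho$. Thus \eqref{star} converges, uniformly in $\tau$ and in $\phi$. Each Riemann sum is multilinear and has the stated continuity property, so the same holds for the limit.

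Pass from the partition into $2^l$ equal parts to the next dyadic one. By \eqref{mono}, the Riemann sum changes in the norm $\|\cdot\|_I$ by at most a constant times
\[
|I|^{(n-1)\rho}\sum_{i=1}^{2^l}(2^l-i+1)^{-\alpha}\,2^{-l\rho}i^{\rho-1}\lesssim2^{-l\alpha}|I|^{(n-1)\rho}.
\]
As $\Xi_I=\Phi(s)\z^h_I$, this proves \eqref{starbound}.

\step{3} For $[v,v']\subset[u,t]$, the summands with base points $s$ and $u$ differ by $C^h_{svv'}-C^h_{uvv'}=C^h_{suv'}-C^h_{suv}$. These differences telescope to $C^h_{sut}$, which gives \eqref{chen}.
\end{proof}

\section{Rough Volterra equations}\label{sec3}

We fix a Volterra rough path $\z$ of size at most $M$. For smooth vector fields $g=(g_1,\dots,g_d)$ and $\phi:I\to\R^e$, the Euler increment is $E_I(g,\phi)=\sum_{m=1}^NE^m_I(g,\phi)$, where
\[
E^m_I(g,\phi)=\sum_{|h|=m}\ \sum_{c:h\to\{1,\dots,e\}}\mathbf e_{c(\mathrm{root})}\;
\z^h_I\star\Big(\frac1{d_\nu!}\Big(\prod_{\nu'\text{ child of }\nu}\partial_{c(\nu')}\Big)g^{c(\nu)}_{i(\nu)}(\phi)\Big)_{\nu\in h}.
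\]
The first sum runs over \emph{ordered} trees, $(\mathbf e_c)$ is the standard basis, $i(\nu)$ is the label of $\nu$, and $d_\nu\le m-1$ is its number of children. We write $P_xf$ for the Taylor polynomial of $f$ at $x$ of degree $N-1$.

\begin{definition}\label{sol}
Let $f\in C^{N-1}$ and $S\le T$. A \emph{solution} on $[0,S]$ is a family of functions $y_t:[t,T]\to\R^e$, $\tau\mapsto y^\tau_t$, for $0\le t\le S$, with $y^\tau_0\equiv y_0$, whose increments $y_I=y_t-y_s$ over $I=[s,t]\subset[0,S]$ satisfy
\begin{equation}\label{soldef}
\sup_I\|y_I\|_I<\infty,\qquad \|y_I-E_I(P_{y^s_s}f,y_s)\|_I=o(|I|^{1-\alpha})\quad\text{uniformly as }|I|\to0 .
\end{equation}
\end{definition}

By \eqref{pass}, a solution is $\rho$-H\"older in $(t,\tau)$ and $[y_t]_{[t,T]}\le\|y_{[0,t]}\|_{[0,t]}$. By Lemma~\ref{sum}(i), $y_t^\tau-y_0$ is the limit of the sums of Euler increments over partitions of $[0,t]$. The path in \eqref{eq} is $y^t_t$. If $f\in C^N$, then \eqref{starbound} shows that replacing $P_{y^s_s}f$ by $f$ costs $O(|I|^{N\rho})=o(|I|^{1-\alpha})$. In that form \eqref{soldef} is the local expansion satisfied by the fixed point of \cite{BK}.

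Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley blocks on $\R^e$, and let $S_n=\sum_{j\le n}\Delta_j$. We use Bernstein's inequalities $\|D^i\Delta_jf\|_\infty\lesssim2^{ij}\|\Delta_jf\|_\infty$ and, for $j\ge1$, $\|\Delta_jf\|_\infty\lesssim2^{-ij}\|D^if\|_\infty$. The space $B^s_{\infty,r}$ consists of the $f$ with $(2^{js}\|\Delta_jf\|_\infty)_j\in\ell^r$. For $f\in\CB=B^{p-1}_{\infty,1}$ we put
\begin{equation}\label{modulus}
a_j=2^{j(p-1)}\|\Delta_jf\|_\infty,\qquad\|f\|_\CB=\sum_ja_j,\qquad
\omega_f(u)=u+\sum_ja_j\min(1,2^ju).
\end{equation}
The function $\omega_f$ is increasing and concave, and $C_b^N\subset\CB\subset C_b^{N-1}$. We say that $f$ is \emph{locally} in a space if on each ball it agrees with an element of that space.

\begin{remark}[Scaling]\label{scaling}
Three substitutions map solutions to solutions. Replacing $(\z^h,f)$ by $(c^{|h|}\z^h,f/c)$ multiplies $M$ by $c$. Replacing $(y,f)$ by $((y-x)/L,\,f(x+L\,\cdot)/L)$ leaves $\z$ unchanged. The change of variables $t=\lambda t'$, in all time variables, multiplies $M$, $\|\cdot\|_I$ and $[\cdot]_I$ by $\lambda^\rho$. If $f\in\CB$, we can therefore assume that the equation is \emph{normalised}: $M\le1$ and $\|f\|_\CB\le1$.
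\end{remark}

Until the end of Proposition~\ref{extend} the equation is normalised and intervals $I$, $J$ have length at most $1$. Define $n(I)\ge0$ by $2^{-n(I)-1}<|I|^\rho\le2^{-n(I)}$, and set
\[
\CE_I(\phi)=E_I(S_{n(I)}f,\phi),\qquad R_I=y_I-\CE_I(y_s).
\]

We estimate one solution and the difference of two solutions at the same time. Fix $\delta>0$. For a pair $X=(X_1,X_2)$ in a normed space, let
\[
\|X\|^*=\max(\|X_1\|,\|X_2\|)+\|X_1-X_2\|/\omega_f(\delta).
\]
Maps act on pairs componentwise, and bounds on multilinear maps remain true for the starred norms. A pair $\phi$ of $\R^e$-valued functions is \emph{$K$-tame} on $J$ if $[\phi_1]_J\le K$, $[\phi_2]_J\le K$ and $|\phi_1-\phi_2|_J\le K\delta$. This condition is convex and passes to subintervals. A single function is regarded as a pair with equal entries, and we then take $\delta=1$. Finally, let $\sigma=\min(p-1,N+1-p)\in(0,1]$ and
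\[
b_j=a_j\Big(1+\frac{\min(1,2^j\delta)}{\omega_f(\delta)}\Big),\qquad
\eta_n=2^{-\sigma n}+\sum_jb_j2^{-\sigma|n-j|},\qquad\bar\eta_n=\sum_{m\ge n}\eta_m .
\]
Then $\sum_jb_j\le2$. Hence $\bar\eta_0\lesssim1$ uniformly in $\delta$, and $\bar\eta_n\to0$.

\begin{lemma}\label{onestep}
Let $\ell=|I|^\rho$, $n=n(I)$ and $g=S_nf$. Let $\phi,\psi$ be $K$-tame on $J\subset I$. With constants depending on $K$ but not on $\delta$,
\begin{align}
\|E^m_J(g,\phi)\|^*_J&\lesssim\ell^{m-1},\label{size}\\
\|E_J(g,\phi)-E_J(g,\psi)\|^*_J&\lesssim\ell^{\sigma-1}|\phi-\psi|^*_J,\label{lip}\\
\|E_J(g,\phi)-\CE_J(\phi)\|^*_J&\lesssim\ell^{p-1}\eta_n.\label{moll}
\end{align}
Now let $J=I=[s,t]$, $I_-=[s,u]$, $I_+=[u,t]$ and $\xi=E_{I_-}(g,\phi)$. Then $\phi+\xi$ is $C_K$-tame on $I_+$, and
\begin{equation}\label{defect}
\|E_I(g,\phi)-E_{I_-}(g,\phi)-E_{I_+}(g,\phi+\xi)\|^*_I\lesssim\ell^{p-1}\eta_n .
\end{equation}
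For a single function $\phi$ we also have, with $C_1$ independent of $K$,
\begin{equation}\label{taylor}
\|\CE_I(\phi)\|_I\le C_1+C_K\ell^\sigma,\qquad
\|\CE_I(\phi)-E_I(P_{\phi(s)}f,\phi)\|_I\lesssim\ell^{p-1}\bar\eta_n .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For a smooth function $G$ we have $|G(\phi_1)|_J\le\|G\|_\infty+K|J|^\rho\|DG\|_\infty$. We apply this also to $DG$, in the formula $G(\phi_1)-G(\phi_2)=\int_0^1DG(\phi_2+r(\phi_1-\phi_2))(\phi_1-\phi_2)\,dr$. Bernstein's inequality then gives
\begin{equation}\label{block}
|D^i\Delta_jf(\phi)|^*_J\lesssim b_j2^{j(i+1-p)}\qquad(j\le n(J),\ i\le N).
\end{equation}
Summing over $j\le n$, we find
\begin{equation}\label{deriv}
|D^ig(\phi)|^*_J\lesssim1\quad(i\le N-1),\qquad|D^Ng(\phi)|^*_J\lesssim\Theta:=\ell^{p-N-1}\eta_n .
\end{equation}
Note that $1\lesssim\Theta\lesssim\ell^{-1}$.

The bound \eqref{size} follows from \eqref{starbound} and \eqref{deriv}. For \eqref{lip} we change one vertex at a time, which costs one derivative. Trees with fewer than $N$ vertices contribute $\lesssim|\phi-\psi|^*_J$. Those with $N$ vertices contribute $\lesssim\ell^{N-1}\Theta|\phi-\psi|^*_J$, and $\ell^{N-1}\Theta\lesssim\ell^{p-2}\le\ell^{\sigma-1}$. In the same way, by \eqref{block}, a tree with $m$ vertices contributes to \eqref{moll} at most a constant times
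\[
|J|^{(m-1)\rho}\sum_{n<j\le n(J)}b_j2^{j(m-p)}\le\sum_{j>n}b_j2^{-j(p-1)}\lesssim\ell^{p-1}\eta_n .
\]

\step{2} Let $\xi_m=E^m_{I_-}(g,\phi)$. By \eqref{pass} and \eqref{size}, $|\xi_m|^*_{I_+}\lesssim\ell^m$, and both entries of $\xi$ have $[\,\cdot\,]_{I_+}\lesssim1$. By \eqref{lip} for single functions, the two entries differ by $\lesssim\ell^\sigma\delta$ in the norm $|\cdot|_{I_+}$. So $\phi+\xi$ is tame.

In the term of $E_{I_+}(g,\phi+\xi)$ indexed by a tree $h'$, expand the function at each vertex about $\phi$ to order $N-|h'|$. The Taylor polynomials involve at most $N-1$ derivatives of $g$. The remainders involve at most $N$, and so have starred norm $\lesssim\ell^{N-|h'|+1}\Theta\lesssim1$. Expand by multilinearity, and give a term containing $\xi_{m_1},\dots,\xi_{m_l}$ the degree $|h'|+m_1+\dots+m_l$. By \eqref{starbound}, the terms which contain a remainder or have degree above $N$ are $\lesssim\ell^N\Theta=\ell^{p-1}\eta_n$.

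The other terms add up to $E_I(g,\phi)-E_{I_-}(g,\phi)$. Indeed, \eqref{chen} writes this difference as a sum over ordered trees $h$, $|h|\le N$, with a chosen trunk $h'$. Such an object consists of an ordered tree $h'$ and, at each of its vertices $\nu$, a list of $l_\nu$ branches and an interleaving of that list with the $d_\nu$ children of $\nu$ in $h'$. There are $\binom{d_\nu+l_\nu}{l_\nu}$ interleavings, which turn the weight $1/(d_\nu+l_\nu)!$ into the Taylor coefficient $1/(d_\nu!\,l_\nu!)$. This proves \eqref{defect}.

\step{3} We have $\|g\|_\infty\le1$ and $\ell\|Dg\|_\infty\lesssim\ell^\sigma$, so $|g(\phi)|_I\le1+C_K\ell^\sigma$. Together with \eqref{size} for $m\ge2$, this gives the first bound in \eqref{taylor}. For the second, write $P=P_{\phi(s)}$ and $g-Pf=(g-Pg)-P(f-g)$. We have $\|D^Ng\|_\infty\lesssim\Theta$, and $\|D^i(f-g)\|_\infty\lesssim\ell^{p-1-i}\sum_{j>n}a_j$ for $i\le N-1$. Hence, for $i\le N$, $|D^i(g-Pf)|\lesssim\ell^{p-1-i}\bar\eta_n$ on the ball of radius $K\ell/\rho$ about $\phi(s)$, which contains $\phi(I)$. The same bound then holds for $|D^i(g-Pf)(\phi)|_I$ when $i\le N-1$. Changing one vertex at a time completes the proof.
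\end{proof}

Since $\ell^{p-1}=|I|^{1-\alpha}$, \eqref{taylor} allows us to replace the second condition in \eqref{soldef} by $\|R_I\|_I=o(|I|^{1-\alpha})$. In the next lemma $y$ is a pair of families, defined at least at the times that occur.

\begin{lemma}\label{remainder}
\textup{(i)} If $y_s$ is $K$-tame on $I$ and $y_u$ is $K$-tame on $I_+$, then
\begin{equation}\label{split}
\|R_I-R_{I_-}-R_{I_+}\|^*_I\le C_K\big(|I|^{1-\alpha}\eta_{n(I)}+|I|^{\rho\sigma}\|R_{I_-}\|^*_{I_-}\big).
\end{equation}

\textup{(ii)} Starting from $I$, split intervals in two finitely many times, always into parts whose lengths have ratio in $[1/2,2]$. Let $\CJ$ be the family of all intervals that occur. Suppose that $y_u$ is $K$-tame on each $[u,v]\in\CJ$, and that $\|R_J\|^*_J\le\kappa|J|^{1-\alpha}$ for the minimal $J\in\CJ$. If $|I|$ is small enough in terms of $K$, then
\[
\|R_I\|^*_I\le C_K(\kappa+\bar\eta_{n(I)})|I|^{1-\alpha}.
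\]
\end{lemma}

\begin{proof}
We have $R_I-R_{I_-}-R_{I_+}=\CE_{I_-}(y_s)+\CE_{I_+}(y_u)-\CE_I(y_s)$. Use \eqref{moll} to replace $\CE_{I_\pm}$ by $E_{I_\pm}(g,\cdot)$. With $\xi=E_{I_-}(g,y_s)$, \eqref{pass} and \eqref{moll} give $|y_u-y_s-\xi|^*_{I_+}\lesssim\ell(\|R_{I_-}\|^*_{I_-}+\ell^{p-1}\eta_n)$. Now \eqref{lip} and \eqref{defect} give (i).

For (ii), let $Q=\max_{J\in\CJ}\|R_J\|^*_J/|J|^{1-\alpha}$, which is finite by (i). Each $R_J$ is the sum of $R_{J'}$ over the minimal $J'\subset J$ and of $R_{J'}-R_{J'_-}-R_{J'_+}$ over the other $J'\subset J$ in $\CJ$. Along a chain in $\CJ$ the lengths decrease geometrically, so $n(J')$ takes each value a bounded number of times. Lemma~\ref{sum}(i) and \eqref{split} therefore give $Q\le C_K(\kappa+\bar\eta_{n(I)}+|I|^{\rho\sigma}Q)$. For small $|I|$ the last term can be absorbed.
\end{proof}

It will be important that the constant $C_0$ in the following bound does not depend on the size $K_0$ of the memory.

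\begin{proposition}\label{local}
Let $C_0=C_1+1$. For every $K_0$ there is $H_0\in(0,1]$ with the following property. Let $[a,b]$ have length at most $H_0$ and be divided into equal cells. Let $y$ be given at the grid points, with $[y_a]_{[a,b]}\le K_0$ and $\|R_J\|_J\le\kappa|J|^{1-\alpha}$ for every cell $J$, where $\kappa\le1$. Then all intervals $I$ with endpoints in the grid satisfy
\[
\|y_I\|_I\le C_0,\qquad\|R_I\|_I\le C_{K_0}(\kappa+\bar\eta_{n(I)})|I|^{1-\alpha}.
\]
In particular, if $[y_a]_{[a,b]}\le K_0$ and \eqref{soldef} holds on $[a,b]$, then $\|y_I\|_I\le C_0$ for all $I\subset[a,b]$.
\end{proposition}

\begin{proof}
We use induction on the right endpoint $t$ of $I$. At grid points $u<t$ we have $y_u=y_a+y_{[a,u]}$, so $[y_u]_{[u,b]}\le K:=K_0+C_0$. Split $I$ repeatedly at a grid point nearest to the midpoint. Lemma~\ref{remainder}(ii) gives the bound on $R_I$. Then \eqref{taylor} gives $\|y_I\|_I\le C_1+C_K(H_0^{\rho\sigma}+H_0^{1-\alpha})$, which is at most $C_0$ for small $H_0$. The last assertion follows by taking finer and finer grids and using the continuity of $y$.
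\end{proof}

\begin{proposition}\label{extend}
A solution on $[0,a]$ with $[y_a]_{[a,T]}\le K_0$ extends to a solution on $[0,b]$, where $b=\min(T,a+H_0)$.
\end{proposition}

\begin{proof}
Divide $[a,b]$ into equal cells. For $t$ in the cell starting at $u$, put $y_t=y_u+\CE_{[u,t]}(y_u)$. Proposition~\ref{local} applies with $\kappa=0$. Together with \eqref{size}, it bounds $[y_t]_{[t,T]}$ uniformly in $t$ and in the mesh.

Let $I=[s,t]\subset[a,b]$ be longer than a cell, and let $u\le s$ and $v\le t$ be the nearest grid points on the left. Then $R_{[u,s]}=R_{[v,t]}=0$. Apply \eqref{split} to $[u,t]$, once cut at $v$ and once cut at $s$. Since $\|\cdot\|_I\le2\|\cdot\|_{[u,t]}$ and $\bar\eta_{n-1}\le2\bar\eta_n$, we obtain
\begin{equation}\label{limit}
\|R_I\|_I\lesssim\bar\eta_{n(I)}|I|^{1-\alpha},\qquad\text{and hence}\qquad\|y_I\|_I\lesssim1 .
\end{equation}
The approximations are thus $\rho$-H\"older in $(t,\tau)$, up to an error that vanishes with the mesh, and a subsequence converges uniformly. By the last assertion of Theorem~\ref{conv} and lower semicontinuity, the limit satisfies \eqref{limit} for all $I\subset[a,b]$. For intervals containing $a$, we cut at $a$ and use \eqref{mono} and \eqref{split}.
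\end{proof}

We now drop the normalisation and turn to unbounded coefficients.

\begin{definition}\label{growth}
Let $L:\R^e\to(0,\infty)$ be $1$-Lipschitz and let $\Lambda:[0,\infty)\to(0,\infty)$ be nondecreasing. We say that $f$ has \emph{growth $(L,\Lambda)$} if, for every $x$, the function $f(x+L(x)\,\cdot)$ agrees on the ball of radius $1/2$ about the origin with some $f_x\in\CB$ such that
\[
\|f_x\|_\CB^p\,L(x)^{1-p}\le\Lambda(|x|).
\]
\end{definition}

\begin{proposition}\label{global}
Let $f$ have growth $(L,\Lambda)$ and let $y$ be a solution on $[0,S]$. Put $Y(t)=\sup_{s\le t,\,\tau\ge s}|y^\tau_s|$ and $R_0=2|y_0|+L(0)$. If $Y(S)\ge R_0$, then
\begin{equation}\label{apriori}
\int_{R_0}^{Y(S)}\Big(\frac R{\Lambda(R)}\Big)^{\frac1{1-\gamma}}\frac{dR}R\le CM^{1/\rho}S,
\end{equation}
where $C$ depends only on $\alpha,\gamma,d,e$. If $f\in\CB$, then $\sup_I\|y_I\|_I$ is bounded in terms of $\|f\|_\CB$, $M$ and $T$.
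\end{proposition}

\begin{proof}
By Remark~\ref{scaling} we may take $M=1$, at the cost of replacing $\Lambda$ by $M^p\Lambda$.

\step{1} Fix $R$ and $t^*\le S$ with $Y(t^*)\le R$, and write $\Lambda=\Lambda(R)$. Let $H\in(0,1]$ be a constant to be chosen. Starting from $t_0=0$, define, as long as $t_i<t^*$,
\begin{gather*}
x_i=y^{t_i}_{t_i},\qquad L_i=L(x_i),\qquad\lambda_i=(L_i/\Lambda)^{\frac1{1-\gamma}},\\
A_i=L_i\lambda_i^{-\rho}=\Lambda\lambda_i^{1-\alpha},\qquad t_{i+1}=t_i+H\lambda_i,
\end{gather*}
and let $I_i=[t_i,t_{i+1}]\cap[0,t^*]$. There are finitely many steps, because $L$ is bounded below on balls. Since $A_i^pL_i^{1-p}=\Lambda$, we have $\|f_{x_i}\|_\CB\le A_i$. We claim that
\begin{equation}\label{claim}
\|y_I\|_I\le C_0A_i\quad(I\subset I_i),\qquad|y^t_t-x_i|\le L_i/4\quad(t\in I_i).
\end{equation}

Suppose that this holds for all $j<i$. Then $L_{j+1}/L_j\in[1/2,2]$ for these $j$. We apply Lemma~\ref{sum}(ii) with $\kappa=2^{1/(1-\gamma)}$ and $c=C_0\Lambda H^{\alpha-1}$. It gives $[y_{t_i}]_{I_i}\le K_0A_i$, where $K_0=C_\kappa C_0$ does not depend on $H$. We can thus fix $H\le H_0(K_0)$ such that $(K_0/\rho+C_0)H^\rho\le1/16$.

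Apply Remark~\ref{scaling} with $x_i$, $L_i$, $c=A_i/L_i$ and $\lambda_i$. This divides $\|y_I\|_I$ and $[y_{t_i}]_{I_i}$ by $A_i$. As long as $|y^t_t-x_i|\le L_i/4$, the rescaled family satisfies \eqref{soldef} for a normalised equation. Up to that time, Proposition~\ref{local} gives the first bound in \eqref{claim}, and therefore
\[
|y^t_t-x_i|\le(K_0/\rho+C_0)A_i(H\lambda_i)^\rho\le L_i/16 .
\]
By continuity, \eqref{claim} holds on all of $I_i$.

If $f\in\CB$, we may take $L\equiv1$, $\Lambda$ constant and $t^*=S$. The steps then have equal length, and the last assertion follows from \eqref{claim} and \eqref{mono}.

\step{2} Let $R_0\le R\le Y(S)$, let $\varsigma_R$ be the first time at which $Y=R$, and take $t^*=\varsigma_R$. Then $L_i\le L(0)+R\le2R$. The interval $[\varsigma_{R/2},\varsigma_R]$ consists of complete steps and at most two incomplete ones. Each incomplete step changes $y^\tau$ by at most $L_i/16\le R/8$. Lemma~\ref{sum}(i) and \eqref{pass} apply to the complete ones. Choosing $\tau$ with $|y^\tau_{\varsigma_R}|=R$, we get
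\[
R/2\le R/4+C\Lambda(R)(\varsigma_R-\varsigma_{R/2})^{1-\gamma}.
\]
So the integrand in \eqref{apriori} is $\lesssim(\varsigma_R-\varsigma_{R/2})/R$, and the integral of the latter is at most $S\log2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $0<\gamma<\alpha<1$, let $\z$ be a Volterra rough path on $[0,T]$, let $y_0\in\R^e$, and let $f$ be locally in $B^{p-1}_{\infty,1}$.
\begin{enumerate}
\item[\textup{(i)}] There is a solution on $[0,S]$ for some $S>0$.
\item[\textup{(ii)}] Suppose that on each ball $f$ agrees with some $g\in\CB$ such that
\begin{equation}\label{U}
\int_0^1\Big(\frac u{\omega_g(u)}\Big)^{\frac1{1-\gamma}}\frac{du}u=\infty .
\end{equation}
Then there is at most one solution on any interval $[0,S]$.
\item[\textup{(iii)}] Suppose that $f$ has growth $(L,\Lambda)$ and that
\begin{equation}\label{G}
\int_1^\infty\Big(\frac R{\Lambda(R)}\Big)^{\frac1{1-\gamma}}\frac{dR}R=\infty .
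\end{equation}
Then every solution extends to $[0,T]$, and is bounded by means of \eqref{apriori}.
\end{enumerate}
In particular, under \eqref{U} and \eqref{G}, equation \eqref{eq} has a unique global solution.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let first $f\in\CB$. Proposition~\ref{global} bounds $[y_a]_{[a,T]}$ uniformly over all $a$ and all solutions on $[0,a]$. Finitely many applications of Proposition~\ref{extend} therefore extend any solution, including the trivial one on $[0,0]$, to $[0,T]$.

In general, replace $f$ by an element of $\CB$ which agrees with it on the ball of radius $2R$, where $R$ exceeds the supremum of the solution to be extended. The extension solves the original equation as long as $Y\le R$. This gives (i). Under \eqref{G}, the bound \eqref{apriori} shows that $Y$ never reaches $R$ if $R$ is large. This gives (iii).

\step{2} Let $y,\bar y$ be solutions on $[0,S]$. They are bounded, so we may assume that $f=g$ and that the equation is normalised. Put $w=y-\bar y$ and $K=1+\sup_I(\|y_I\|_I+\|\bar y_I\|_I)$, and let
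\[
D(t,H)=\sup_{\tau\ge t}|w^\tau_t|+H^\rho[w_t]_{[t,T]},\qquad H(u)=c\Big(\frac u{\omega_f(u)}\Big)^{\frac1{1-\gamma}}\le c .
\]
We claim that if $c$ is small in terms of $K$, then for $u>0$, $0<H\le H(u)$ and $a+H\le S$,
\begin{equation}\label{double}
D(a,H)\le u\quad\Longrightarrow\quad D(a+H,H)\le2u .
\end{equation}
Let $\delta$ be the larger of $u$ and $\sup|w_s|_J$, the supremum being over the dyadic subintervals $J=[s,t]$ of $[a,a+H]$. Then $\delta<\infty$, and $(y_s,\bar y_s)$ is $K$-tame on each such $J$. For this fixed $\delta$, the starred norms of the remainders are $o(|J|^{1-\alpha})$. So Lemma~\ref{remainder}(ii) applies with $\kappa=1$ to every dyadic $J$. Combining it with \eqref{lip} for single functions, and using $\omega_f(\delta)/\delta\le\omega_f(u)/u\le(c/H)^{1-\gamma}$, we get
\[
|J|^\rho\|w_J\|_J\le C_K\big(|J|^{\rho\sigma}\delta+|J|^{1-\gamma}\omega_f(\delta)\big)
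\le C_K\,\delta\big(|J|^{\rho\sigma}+(c|J|/H)^{1-\gamma}\big).
\]
If $J=[s,t]$ is dyadic, then $[a,s]$ is a union of dyadic intervals $J'$ of distinct lengths, all at least $|J|$. By \eqref{pass}, $|w_{J'}|_J\le2|J'|^\rho\|w_{J'}\|_{J'}$. Hence, for small $c$,
\[
|w_s|_J\le u+C_K(c^{\rho\sigma}+c^{1-\gamma})\delta\le u+\delta/2,
\]
and so $\delta\le2u$. The same estimate with $J'=[a,a+H]$ gives $D(a+H,H)\le u+\delta/2\le2u$.

\step{3} Let $Q=2^{p/(p-1)}$, so that $2Q^{1/p}=Q$. We have $H(u)\le H(Qu)\le Q^{1/(1-\gamma)}H(u)$. By \eqref{double},
\[
D(a,H(u))\le u\quad\Longrightarrow\quad D(a+H(u),H(Qu))\le2Q^{1/p}u=Qu .
\]
Start from $a=0$ and $u=Q^{-n}$, and iterate. Using \eqref{double} again between consecutive times, we find that $|w^\tau_t|\le2Q^{-m}$ for all $t\le\min(S,\sum_{j=m}^nH(Q^{-j}))$. By \eqref{U}, the sum tends to infinity with $n$. Letting $n\to\infty$ and then $m\to\infty$ gives $w=0$.
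\end{proof}

We write $\jb y=(1+|y|^2)^{1/2}$.

\begin{corollary}\label{cor}
If $f$ is locally in $B^p_{\infty,1/\gamma}$, then solutions are unique. If $f\in C^N$, then solutions are global in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $|D^jf(y)|\lesssim\jb y^{a-jb}$ for $0\le j\le N$, where $b\le1$ and $pa-(p-1)b\le1$;
\item[\textup{(b)}] $p>2$, the derivatives $Df,\dots,D^Nf$ are bounded, and $|f(y)|\lesssim\jb y^{1/(p-1)}$.
\end{enumerate}
In both cases $Y(T)\le C\jb{y_0}\exp(CM^{1/\rho}T)$, with $C$ depending on $f$.
\end{corollary}

\begin{proof}
If $(2^ja_j)\in\ell^{1/\gamma}$, H\"older's inequality gives $2^n\omega_f(2^{-n})\lesssim(1+n)^{1-\gamma}$. So \eqref{U} follows from the divergence of the harmonic series.

For the rest we show that $\Lambda(R)=C\jb R$ is admissible. Let $\chi$ be smooth, equal to $1$ on the ball of radius $1/2$, and supported in the ball of radius $3/4$. Put $f_x=\chi f(x+L(x)\,\cdot)$. In case (a), take $L(x)=c\jb x^b$ with $c$ small. Then $\|f_x\|_\CB\lesssim\|f_x\|_{C_b^N}\lesssim\jb x^a$, as required. In case (b), take $L=L(x)=\jb x^{1/(p-1)^2}$. The derivative of order $j\le N$ of $f_x-\chi f(x)$ is $\lesssim L^{\max(j,1)}$. Since $1<p-1<N$,
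\[
\|f_x\|_\CB\lesssim|f(x)|+\sum_j2^{j(p-1)}\min\big(2^{-j}L,(2^{-j}L)^N\big)\lesssim L^{p-1}.
\]
Hence $\|f_x\|^p_\CB L^{1-p}\lesssim L^{(p-1)^2}=\jb x$.
\end{proof}

\begin{remark}
Since $\lfloor1/\rho\rfloor+1>p$, the hypothesis of \cite{BK} implies both $f\in B^p_{\infty,1/\gamma}$ and (a) with $a=b=0$. The choice $a=b=1$ covers affine coefficients for every $p$, and all $C^1$ coefficients with bounded derivative when $p<2$.
\end{remark}

\section{Optimality of the criteria}\label{sec4}

In this section $k(\tau,r)=(\tau-r)^{-\gamma}$ and $\theta=p-N\in[0,1)$. Constants may depend on all the fixed data. For an $\alpha$-H\"older path $\Gamma$ and $I=[s,t]$,
\[
\int_Ik(\tau,r)\,d\Gamma_r=k(\tau,s)(\Gamma_t-\Gamma_s)+\int_I\partial_rk(\tau,r)(\Gamma_t-\Gamma_r)\,dr .
\]
Estimating this expression and its derivative in $\tau$ gives
\begin{equation}\label{young}
\Big\|\int_Ik(\cdot,r)\,d\Gamma_r\Big\|_I\lesssim[\Gamma]_{C^\alpha(I)} .
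\end{equation}

We first need a supply of rough paths. The following lemma adapts the extension theorem of Lyons and Victoir \cite{LV}. Its first step is the sewing lemma for exponents below one; see \cite{BZ}.

\begin{lemma}\label{lift}
If $p\notin\mathbb N$, there is a Volterra rough path above $(k,q)$ for every $q\in C^\alpha$.
\end{lemma}

\begin{proof}
We let $\tau$ range up to $T+1$. Together with $\z^h$ we construct, by induction on $n=|h|$, real multilinear forms $\mu^h_I(\phi)$ such that
\begin{gather*}
|\mu^h_I(\phi)|\lesssim|I|^{n\rho+\gamma}\prod_\nu|\phi_\nu|_I,\qquad
\mu^h_{[s,t]}=\mu^h_{[s,u]}+\mu^h_{[u,t]}+c^h_{sut},\\
(\z^h_I\star\phi)^\tau=\mu^h_I(k_\tau\phi)\quad\text{for }\tau>t .
\end{gather*}
Here $c^h$ is \eqref{cross} with $\mu^{h'}_{[u,t]}$ in place of $\z^{h'}_{[u,t]}\star$, and $k_\tau$ multiplies the function at the root by $k(\tau,\cdot)$. As in the proof of Theorem~\ref{conv}, $c^h$ satisfies \eqref{cocycle} and
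\begin{equation}\label{smallc}
|c^h_{sut}(\phi)|\lesssim(t-u)^\alpha(t-s)^{(n-1)\rho}\,|\phi_{\mathrm{root}}|_{[u,t]}\prod_{\nu\ne\mathrm{root}}|\phi_\nu|_{[s,t]} .
\end{equation}

\step{1} Let $\zeta=n\rho+\gamma<1$ and $c_{sut}=c^h_{sut}(1)$. We find $m$ with $m_{st}=m_{su}+m_{ut}+c_{sut}$ and $|m_{st}|\lesssim(t-s)^\zeta$. For $n=1$ we take the increments of $q^i$. For $n\ge2$, any $m_{st}=X_t-X_s-c_{0st}$ satisfies the identity, by \eqref{cocycle}. Put $X_0=X_T=0$. At the midpoint $u$ of each dyadic interval $[s,t]$, choose $X_u$ so that $m_{su}=m_{ut}=(m_{st}-c_{sut})/2$. Since $\zeta<1$, the bound holds for dyadic intervals.

For general $t$, let $t_l\le t$ be the nearest point of $2^{-l}T\mathbb Z$, and put $X_t=\lim_l(X_{t_l}+c_{0t_lt})$. Consecutive terms differ by $m_{t_lt_{l+1}}+c_{t_lt_{l+1}t}=O(2^{-l\zeta})$. So the limit exists and $m_{t_lt}=O(2^{-l\zeta})$. If $2^{-l-1}T<t-s\le2^{-l}T$, then $m_{st}=m_{s_lt_l}+m_{t_lt}-m_{s_ls}+O(2^{-l\zeta})=O(2^{-l\zeta})$.

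\step{2} Steps 2 and 3 of the proof of Theorem~\ref{conv} apply to $m$ and $c^h$, with the norm $|I|^{-\alpha}|\cdot|$ in place of $\|\cdot\|_I$. They produce $\mu^h$ with the first two properties. Define $(\z^h_I)^\tau=\mu^h_I(k_\tau1)$ for $\tau>t$. The relation in Definition~\ref{vrp} holds by the induction hypothesis. For every partition $\CP$ of $I$,
\begin{equation}\label{parts}
\mu^h_I=\sum_{J=[u,v]\in\CP}\big(\mu^h_J+c^h_{suv}\big).
\end{equation}
If $|J|\le\tau-v$, then $|\partial^j_\tau k(\tau,\cdot)|_J\lesssim(\tau-v)^{-\gamma-j}$ for $j=0,1$. By \eqref{smallc}, such a $J$ contributes $\lesssim|I|^{(n-1)\rho}|J|^\alpha(\tau-v)^{-\gamma-j}$ to $\partial^j_\tau(\z^h_I)^\tau$. If $\tau-t\ge|I|$, we use the trivial partition. Otherwise we cut $I$ at the points $\tau-2^i(\tau-t)$, and the resulting geometric series is $\lesssim|I|^{n\rho}$ for $j=0$ and $\lesssim|I|^{(n-1)\rho}(\tau-t)^{\rho-1}$ for $j=1$. Thus $\z^h_I$ extends to $\tau=t$, and $\|\z^h_I\|_I\lesssim|I|^{(n-1)\rho}$.

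Finally, for fixed $\tau>t$, we have $\mu^h_J(k_\tau\phi)=\Phi(u)(\z^h_J)^\tau+O(|J|^\alpha\varpi(J))$ in the notation of Theorem~\ref{conv}. Comparing \eqref{parts} with \eqref{star} gives the third property.
\end{proof}

Our examples add components of top level to such a lift, in the manner of the pure area rough paths used in \cite{Ying}. Start from a lift of a path $q$, whose labels $i$ we call \emph{primary}. If $p\in\mathbb N$, we take $q=0$ and the zero lift. Let $\beta^j$ be finitely many real $(1-\theta\rho)$-H\"older paths; they are Lipschitz if $\theta=0$. For each of them add two labels $j$ and $j'$, and let $h_j$ be the tree consisting of a root $j$ with $N-1$ children $j'$. Put $\z^{h_j}_I=\int_Ik(\cdot,r)\,d\beta^j_r$, and put $\z^h=0$ for every other tree containing a new label.

For all trees containing a new label we have $C^h=0$, because each term has a factor indexed by a smaller such tree. Since $1-\theta\rho=\alpha+(N-1)\rho$, \eqref{young} shows that we have defined a Volterra rough path. Moreover $\z^{h_j}_I\star\phi=\int_Ik(\cdot,r)\prod_\nu\phi_\nu(r)\,d\beta^j_r$. We write
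\[
G_j=\frac1{(N-1)!}D^{N-1}f_j\,(f_{j'},\dots,f_{j'}).
\]

\begin{lemma}\label{realise}
Let $f\in C^{N-1}$. Suppose that $y^\tau_t=y_0+\int_0^tk(\tau,r)\,d\Gamma_r$ on $[0,S]$, where $\Gamma\in C^\alpha$ and
\[
d\Gamma_r=\sum_if_i(y^r_r)\,dq^i_r+\sum_jG_j(y^r_r)\,d\beta^j_r
\]
in the sense of Riemann--Stieltjes integrals. Then $y$ is a solution in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] the primary fields and the $f_{j'}$ are constant, and the $G_j$ are Lipschitz;
\item[\textup{(b)}] $q$ and $\beta$ are Lipschitz on $[0,S]$, and near the trajectory the primary fields point along the first coordinate and do not depend on it.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, trees with at least two vertices and only primary labels do not contribute to $E_I(P_{y^s_s}f,y_s)$. The remainder in \eqref{soldef} is therefore $\int_Ik(\cdot,r)\,d\tilde\Gamma_r$. Here $\tilde\Gamma$ is obtained from $\Gamma$ by subtracting from each integrand the same expression formed with $P_{y^s_s}f$ and evaluated at $y^r_s$. In case (b) the new integrands are uniformly $o(1)$, so $[\tilde\Gamma]_{C^\alpha(I)}=o(|I|^{1-\alpha})$. In case (a), $d\tilde\Gamma_r=\sum_j(G_j(y^r_r)-G_j(y^s_s))\,d\beta^j_r$. As $\rho+1-\theta\rho>1$, Young's inequality gives $[\tilde\Gamma]_{C^\alpha(I)}\lesssim|I|^{N\rho}=o(|I|^{1-\alpha})$. We conclude by \eqref{young}.
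\end{proof}

\begin{theorem}\label{sharp}
Let $0<\gamma<\alpha<1$. Each of the following occurs for suitable $d,e,T,y_0$ and a suitable Volterra rough path above $(\tau-r)^{-\gamma}$ and an $\alpha$-H\"older path.
\begin{enumerate}
\item[\textup{(i)}] If $p\notin\mathbb N$, there is $f\in\bigcap_{r>1}B^{p-1}_{\infty,r}$ with no solution on any interval $[0,S]$, $S>0$.
\item[\textup{(ii)}] Let $\omega$ be positive, nondecreasing and concave on $(0,1]$, and let the integral in \eqref{U} converge for $\omega$. Then there is $f\in\CB$, with $\omega_f\lesssim\omega$ on $(0,1]$, for which there are two solutions. For each $r>1/\gamma$ there is also $f\in B^p_{\infty,r}$ for which there are two solutions.
\item[\textup{(iii)}] Let $(L,\Lambda)$ be as in Definition~\ref{growth} with $e=2$, and suppose that $L(x)\asymp L(x')$ whenever $\jb x/\jb{x'}\in[1/2,2]$. If the integral in \eqref{G} converges, there is a smooth $f$ with growth $(L,\Lambda)$ whose solution explodes at time $T$.
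\item[\textup{(iv)}] If $b\le1$ and $pa-(p-1)b>1$, explosion occurs for some smooth $f$ with $|D^jf(y)|\lesssim\jb y^{a-jb}$ for all $j$. If $p>2$ and $a>1/(p-1)$, it occurs for some smooth $f$ with $|f(y)|\lesssim\jb y^a$ and all derivatives bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
As in Davie's examples \cite{Davie}, the mechanism is a resonance between two oscillating signals.

\step{1: preparations for \textup{(i)} and \textup{(ii)}} Let $\epsilon_j\in[0,1]$, $j\ge0$, with $\epsilon_0>0$. Say that $g$ has \emph{profile $s$} if
\[
2^{js}\|\Delta_jg\|_\infty\lesssim\tilde\epsilon_j:=\sum_i\epsilon_i2^{-c|i-j|}\quad\text{for some }c>0 .
\]
Then $g\in B^s_{\infty,r}$ whenever $\epsilon\in\ell^r$. Profile $p$ implies $2^n\omega_g(2^{-n})\lesssim1+\Sigma_n$, where $\Sigma_n=\sum_{j\le n}\epsilon_j$. By Bernstein's inequality, $\sum_ig_i$ has profile $s>0$ if $\|D^lg_i\|_\infty\lesssim2^{i(l-s)}\tilde\epsilon_i$ for $l=0$ and for some integer $l>s$.

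Suppose that $\theta>0$. By Assouad's embedding theorem \cite{Ass}, there are $m$ and a path $x:[0,1]\to\R^m$ with $x_0=0$ and $|x_t-x_s|\asymp|t-s|^\rho$. Put
\[
q_t=\frac{\sin\pi\gamma}\pi\int_0^t(t-r)^{\gamma-1}x_r\,dr .
\]
Fractional integration of order $\gamma$ maps $\rho$-H\"older functions vanishing at $0$ to $C^{\rho+\gamma}$ \cite{HL}, so $q\in C^\alpha$. By Abel's inversion formula, $x_t=\int_0^tk(t,r)\,dq_r$. We use $q$ as the primary path, with the constant fields $\partial_{x_1},\dots,\partial_{x_m}$.

Let $\lambda_j=2^{j/\rho}$. Then $|\cos\lambda_jt-\cos\lambda_js|\lesssim2^j|x_t-x_s|$. By Lipschitz extension there are $V_j:\R^m\to[-1,1]$, with Lipschitz constant $\lesssim2^j$, such that $V_j(x_t)=\cos\lambda_jt$. The function $U=\sum_j\epsilon_j2^{-j\theta}V_j$ has profile $\theta$, and
\[
U(x_t)=\sum_j\epsilon_j2^{-j\theta}\cos\lambda_jt .
\]
We put $U_i=\Delta_iU$. We shall use that $|\lambda_i\pm\lambda_j|\ge\max(\lambda_i,\lambda_j)/2$ for $i\ne j$, and that
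\begin{equation}\label{lac}
\sum_j2^{j\theta}\min(|I|,\lambda_j^{-1})\lesssim|I|^{1-\theta\rho}.
\end{equation}
If $\theta=0$, we use no variable $x$ and no primary label, and put $U_i=\epsilon_i$.

\step{2: non-existence} Take $T=1$, $\epsilon_j=1/(j+1)$, coordinates $(x,z,w)$ and $y_0=0$. Let $\chi\in C_c^\infty(\R)$ equal $z^{N-1}$ on $[-1,1]$. We use one additional path, with
\[
\beta_t=2\sum_l2^{l\theta}\lambda_l^{-1}\sin\lambda_lt,\qquad f_{j'}=\partial_z,\qquad
f_j=\sum_i2^{-i(N-1)}\chi(2^iz)U_i(x)\,\partial_w .
\]
By \eqref{lac}, $\beta$ has the required regularity. The fields have profile $p-1$, and $G_j=U(x)\partial_w$ on $\{z=0\}$.

Suppose that there is a solution on $[0,S]$. On the diagonal, its first two components must be $x_t$ and $0$. By \eqref{soldef}, locally uniformly for $s\in(0,S)$,
\[
w^T_{s+H}-w^T_s=k(T,s)\,U(x_s)(\beta_{s+H}-\beta_s)+o(H).
\]
Multiply by $\varphi(s)/(Hk(T,s))$, where $\varphi\in C_c^\infty(0,S)$ has integral $1$, and integrate in $s$. On the left we move the difference onto the smooth factor, and see that the result is bounded as $H\to0$. On the right we multiply out the two series. The oscillating terms contribute $O(1)$, by the rapid decay of the Fourier transform of $\varphi$. The others contribute $\sum_l\epsilon_l\sin(\lambda_lH)/(\lambda_lH)$, which tends to infinity. This contradiction proves (i).

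\step{3: non-uniqueness} We first choose $\epsilon$ so that
\begin{equation}\label{summable}
\sum_n\Sigma_n^{-1/(1-\gamma)}<\infty .
\end{equation}
For the second claim of (ii), take $\epsilon_j=(j+1)^{-s}$ with $1/r<s<\gamma$. For the first, put $\Sigma_{-1}=0$ and $\Sigma_n=\min(2^n\omega(2^{-n}),\Sigma_{n-1}+1)$. Since $2^n\omega(2^{-n})$ is nondecreasing, $\epsilon_n\in[0,1]$. The indices at which the minimum is the first entry give a finite sum in \eqref{summable} by hypothesis. So do the others, because their values $\Sigma_n$ are $1$-separated and $1/(1-\gamma)>1$. In both cases it now suffices to find an example with profile $p$.

Let $b(w)=\sum_j\epsilon_j\min(w,2^{-j})$. As in the classical theory \cite{Gri,BO}, the equation
\begin{equation}\label{classical}
w_t=\int_0^t(t-r)^{-\gamma}b(w_r)\,dr
\end{equation}
has a continuous nondecreasing solution which is positive for $t>0$. Indeed, $2^nb(2^{-n})\ge\Sigma_n$, so by \eqref{summable} there are $s_n\downarrow0$ with $b(2^{-n-1})(s_n-s_{n+1})^{1-\gamma}=2^{-n}$. Then $\sup_n2^{-n}\mathbf 1_{[s_n,\infty)}$ is a nondecreasing subsolution. Its Picard iterates increase to such a solution, since $b$ is increasing, continuous and bounded. Choose $T\le1$ with $w_T\le1$.

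Let $\chi\in C_c^\infty(\R)$ equal $w^N/N$ on $[-1,1]$. We use coordinates $(x,w)$, the initial point $0$, and two additional paths, labelled $j$ and $l$. The fields are
\[
f_{j'}=f_{l'}=\partial_w,\qquad f_j=\sum_i2^{-iN}\chi(2^iw)U_i(x)\,\partial_w,\qquad f_l=\chi(w)\,\partial_w .
\]
They have profile $p$. We identify $G_j$ and $G_l$ with their $w$-components. Both vanish at $w=0$, both are Lipschitz if $\theta>0$, and for $0<w\le1$,
\begin{equation}\label{Gj}
\frac{G_j(x,w)}w=\sum_{i:\,2^iw\le1}U_i(x)+O(w^\theta),\qquad G_l=w,\qquad
\frac{b(w)}w=\sum_{i:\,2^iw\le1}\epsilon_i+O(1).
\end{equation}
For $t>0$, set
\[
\dot\beta^j_t=\begin{cases}2\sum_{i:\,2^iw_t\le1}2^{i\theta}\cos\lambda_it,&\theta>0,\\ 1,&\theta=0,\end{cases}
\qquad\dot\beta^l_t=\frac{b(w_t)-G_j(x_t,w_t)\dot\beta^j_t}{w_t}.
\]
If $\theta=0$, both functions are bounded, by \eqref{Gj}. If $\theta>0$, then $|\dot\beta^j_t|\lesssim w_t^{-\theta}$ and $G_j/w=U+O(w^\theta)$. Hence
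\[
\dot\beta^l_t=O(1)-\sum_{i:\,2^iw_t\le1}c_i(t),\qquad c_i(t)=2^{1+i\theta}U(x_t)\cos\lambda_it-\epsilon_i .
\]
The constant term of $c_i$ cancels. What remains is a cosine series with frequencies at least $\lambda_i/2$, whose coefficients have sum $\lesssim2^{i\theta}$. So $|\int_Ic_i|\lesssim2^{i\theta}\min(|I|,\lambda_i^{-1})$. Each set $\{t:2^iw_t\le1\}$ is an interval, so \eqref{lac} shows that $\beta^j$ and $\beta^l$ are $(1-\theta\rho)$-H\"older on $[0,T]$.

By construction, $G_j\,d\beta^j+G_l\,d\beta^l=b(w_t)\,dt$ along $(x_t,w_t)$ for $t>0$, and by continuity of the integrals this holds on $[0,T]$. By \eqref{classical} and Lemma~\ref{realise}, both $(x_t,w_t)$ and $(x_t,0)$ are the diagonals of solutions. This proves (ii).

\step{4: an exploding path} Let $A_n,B_n,L_n$, $n\ge0$, be positive sequences whose consecutive terms have ratios bounded above and below. Put
\[
\Lambda_n=B_n(A_n/L_n)^{p-1},\qquad D_n=(2^n/\Lambda_n)^{1/(1-\gamma)} .
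\]
Assume that $\Lambda_n$ and $A_n^pL_n^{1-p}$ are nondecreasing, and that
\begin{equation}\label{seq}
B_n\le A_n,\qquad L_n\lesssim2^n,\qquad A_nD_n^\rho\lesssim2^n,\qquad T:=\sum_nD_n<\infty .
\end{equation}
Divide $[0,T)$ into consecutive \emph{stages} of lengths $D_n$. Let $A(r)=A_n$ and $\bar\Lambda(r)=\Lambda_n$ on stage $n$. By \eqref{seq}, $(L_n/A_n)^{1/\rho}\lesssim D_n$. So we can divide stage $n$ into equal \emph{cells} $J$ with $|J|\asymp(L_n/A_n)^{1/\rho}$. We set
\[
x_t=\int_0^tk(t,r)A(r)\,dq_r,\qquad w_t=1+\int_0^tk(t,r)\bar\Lambda(r)\,dr,
\]
where the real path $q$ is chosen below. Since $\Lambda_nD_n^{1-\gamma}=2^n$ and $\bar\Lambda$ is nondecreasing, we have $2^{n-1}\le w_t\lesssim2^n$ on stage $n$. In particular $w_t\to\infty$ as $t\to T$.

Let $\n(\vartheta)=(\cos\vartheta,\sin\vartheta)$. We construct $q\in C^\alpha$ and a $(1-\theta\rho)$-H\"older path $\beta$ in $\R^2$, both locally Lipschitz on $[0,T)$, such that
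\begin{equation}\label{resonance}
\n(x_t/L_n)\cdot\dot\beta_t=(A_n/L_n)^\theta\qquad\text{on stage }n .
\end{equation}
If $\theta=0$, take $q=0$ and $\dot\beta=(1,0)$.

If $\theta>0$, we proceed cell by cell. On a cell $J=[u,v]$ of stage $n$, let $\dot q=\pm|J|^{\alpha-1}$ on the first half and $\mp|J|^{\alpha-1}$ on the second half. By \eqref{young}, the cell contributes to $x$ a term with norm $\|\cdot\|_J\lesssim A_n\asymp A_n^pL_n^{1-p}|J|^{1-\alpha}$. By Lemma~\ref{sum}(ii), the total contribution of the earlier cells has $[\,\cdot\,]_J\lesssim A_n$. Since $A_n|J|^\rho\asymp L_n$, the phase
\[
\vartheta(s)=x_{u+s|J|}/L_n,\qquad s\in[0,1],
\]
has bounded $\rho$-H\"older seminorm. The cell itself contributes $\pm c_J$ to $\vartheta(1/2)-\vartheta(0)$, with $c_J\asymp1$. We choose the sign so that $|\vartheta(1/2)-\vartheta(0)|\ge c_J$.

Modulo multiples of $2\pi$, all these phases lie in a compact set of non-constant continuous functions. The matrices $\mathcal G=\int_0^1\n'(\vartheta)\otimes\n'(\vartheta)\,ds$ are therefore uniformly positive definite. Put
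\[
\dot\beta_{u+s|J|}=(A_n/L_n)^\theta\Big(\n(\vartheta(s))-\big(\n'(\vartheta(s))\cdot\mathbf v\big)\,\n'(\vartheta(s))\Big),\qquad
\mathbf v=\mathcal G^{-1}\int_0^1\n(\vartheta)\,ds .
\]
Then \eqref{resonance} holds, $\int_J\dot\beta=0$, and $|\dot\beta|\lesssim|J|^{-\theta\rho}$ on $J$. Both $q$ and $\beta$ vanish at the endpoints of all cells, so they have the required H\"older regularity on $[0,T]$. For the same reason, this regularity is kept when $\dot q$ and $\dot\beta$ are set to zero on any collection of stages; for $\theta=0$ that is obvious. Finally, \eqref{young} and \eqref{seq} give $|x_t|\lesssim\sum_{l\le n}A_lD_l^\rho\lesssim2^n$ on stage $n$.

\step{5: the vector fields} The path $(x_t,w_t)$ lies in a cone $|x|<Cw$. Take $\chi(x,w)=\chi_1(w)\chi_2(x)$, with $\chi_1\in C_c^\infty(0,\infty)$ and $\chi_2\in C_c^\infty(\R)$ equal to $1$ on large intervals. We can arrange that $\chi_n=\chi(2^{-n}\,\cdot)$ equals $1$ near the path during stage $n$, and does not depend on $x$ inside the cone. Choose $m$ such that the $\chi_n$ with $n$ in one residue class modulo $m$ have disjoint supports.

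For each class $\iota$ we use one primary path and two additional paths. Their derivatives equal $\dot q$ and the two components of $\dot\beta$ on the stages $n\in\iota$, and vanish elsewhere. The fields are
\begin{gather*}
f_\iota=f_{(\iota,1)'}=f_{(\iota,2)'}=\sum_{n\in\iota}A_n\chi_n\,\partial_x,\\
\big(f_{(\iota,1)},f_{(\iota,2)}\big)=(N-1)!\sum_{n\in\iota}B_n\chi_n\,\n\Big(\frac x{L_n}-\frac{(N-1)\pi}2\Big)\partial_w .
\end{gather*}
During a stage $n\in\iota$ we have $(G_{(\iota,1)},G_{(\iota,2)})=B_n(A_n/L_n)^{N-1}\n(x/L_n)\,\partial_w$ along the path. By \eqref{resonance}, the additional paths produce exactly the drift $\Lambda_n\partial_w$. By Lemma~\ref{realise}(b), $(x_t,w_t)$ is the diagonal of a solution on $[0,S]$ for every $S<T$. The fields are smooth, so this solution is unique, and it explodes at $T$. For every $j\ge0$,
\begin{equation}\label{fields}
|D^jf(y)|\lesssim A_n2^{-nj}+B_nL_n^{-j}\qquad\text{when }\jb y\asymp2^n .
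\end{equation}

\step{6: choice of the sequences} If $A_n=B_n$, then $\Lambda_n=A_n^pL_n^{1-p}$ and $A_nD_n^\rho=2^{n/p}L_n^{1-1/p}$. In this case it suffices to check that $L_n\lesssim2^n$, that $\Lambda_n$ increases, and that $\sum_nD_n<\infty$.

For (iii), the numbers $D_n^0=(2^n/\Lambda(2^n))^{1/(1-\gamma)}$ are summable, and hence so are $D_n=\sum_lD^0_l2^{-|n-l|}$. Let $\Lambda_n=2^nD_n^{\gamma-1}$. Then $\Lambda_n\le\Lambda(2^n)$ and $2^\gamma\le\Lambda_{n+1}/\Lambda_n\le4$. Take $L_n=L(2^n,0)$ and $A_n=B_n=(\Lambda_nL_n^{p-1})^{1/p}$. Using a cutoff as in Corollary~\ref{cor}, we see from \eqref{fields} that $f$ has growth $(L,C\Lambda)$. The first substitution in Remark~\ref{scaling} removes the constant $C$.

For the first claim of (iv), take $A_n=B_n=2^{an}$ and $L_n=2^{bn}$. For the second we may assume that $a\le1$, and we take $A_n=2^{an}$ and $B_n=L_n=1$. In both cases the hypotheses of Step 4 hold, and \eqref{fields} gives the stated bounds on $f$.
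\end{proof}

\begin{remark}
Two borderline questions at integer $p$ are not decided here. For such $p$, Definition~\ref{sol} does not make sense on all of $B^{p-1}_{\infty,r}$ when $r>1$, and we do not know whether $f\in C^{p-1}$ suffices for local existence. For $p=2$, we do not know whether boundedness of all derivatives of $f$ prevents explosion. It does for $p<2$, by Corollary~\ref{cor}, and it does not for $p>2$, by Theorem~\ref{sharp}(iv).
\end{remark}

\end{document}
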